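\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Sharp bounds for radial projections and pinned directions\\ in finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp bound on the number of exceptional radial projections over prime fields, in every dimension. Suppose that $E\subseteq\F_p^d$ has at least $D$ points outside every affine $k$-plane, and that $M/D+M/p^k\le 1-\eps$. Then there are only $O_\eps(M^2/D+p^{k-1})$ points from which the projection of $E$ has size at most $M$. This improves estimates of Bright, Lund, and Pham by a power of $p$. The main new ingredient is a higher-dimensional Beck theorem over $\F_p$.

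We also prove two results over an arbitrary finite field $\F_q$ of characteristic $p$. If $0<|E|\le q^k$ and $\alpha<1/2$, then at most $q^k/(1-2\alpha)$ projections have size at most $\alpha|E|$. This contains a conjecture of Lund, Pham, and Thu with its original constants, and the threshold $1/2$ is optimal. If $|E|\ge(1+\eps)q^k$ and $M/|E|+M/q^k\le1-\eps$, then $O_\eps(M^2/|E|+q^k/p)$ projections have size at most $M$. We give an application to pinned directions.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $E\subseteq\F_q^d$. The \emph{radial projection} $\pi^y(E)$ of $E$ from a point $y$ is the set of lines that join $y$ to the points of $E\setminus\{y\}$. We study the size of the \emph{exceptional set}
\[T_M(E)=\{y\in\F_q^d:|\pi^y(E)|\le M\}.\]
Throughout the introduction, $k\in\{1,\dots,d-1\}$.

Affine subspaces are the simplest source of exceptional points. If $E$ lies in a $k$-plane, then every point of that plane has a projection of size less than $2q^{k-1}$. Building on work of Lund, Pham, and Thu \cite{LPT}, Bright, Lund, and Pham \cite[Theorems 1.1 and 1.2]{BLP} proved that
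\begin{align}
|T_{|E|/50}(E)|&\le 40q^k &&\text{if } q^{k-1}\le |E|\le q^k/100,\label{eq:BLP1}\\
|T_M(E)|&\le 300q^kM|E|^{-1} &&\text{if } 30q^k\le|E|\le q^{k+1}\text{ and } M\le q^k/4.\label{eq:BLP2}
\end{align}

Our main result gives the correct order of magnitude over prime fields. It treats small and large sets together, and depends on $E$ only through how far $E$ is from lying in a $k$-plane.

\begin{theorem}\label{th:prime}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ with the following property. Let $p$ be prime, let $D$ be a positive integer, and suppose that $E\subseteq\F_p^d$ has at least $D$ points outside every affine $k$-plane. If $M\ge1$ and
\begin{equation}\label{eq:range}
\frac MD+\frac M{p^k}\le1-\eps,
\end{equation}
then
\[|T_M(E)|\le C_\eps\left(\frac{M^2}{D}+p^{k-1}\right).\]
\end{theorem}

The bound is attained, up to a constant factor, whenever $M\ge4p^{k-1}$ and $D\le pM/10$; see Proposition~\ref{prop:sharp}. For $D>pM$ the exceptional set is empty, and for $M$ much smaller than $p^{k-1}$ the theorem can be applied with a smaller $k$. An example below shows that $1-\eps$ cannot be replaced by $1+\eps$ in \eqref{eq:range}.

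If $|E|>p^k$, we may always take $D=|E|-p^k$, so no hypothesis on the shape of $E$ is needed. For instance, when $|E|$ is about $p^{k+1/4}$ and $M=p^{k-1/4}$, the bound $O(p^{k-1/2})$ from \eqref{eq:BLP2} becomes $O(p^{k-3/4})$. For a set of about $p^{k-1/4}$ points, at most half of them in any $k$-plane, and $M=p^{k-1/2}$, the bound $O(p^k)$ from \eqref{eq:BLP1} also becomes $O(p^{k-3/4})$.

Lund, Pham, and Thu proved a bound of this form in the real plane, and conjectured it for sets of $O(p)$ points in $\F_p^2$ that are not concentrated on a line. That case follows by combining their argument with the recent Szemer\'edi--Trotter theorem of Lewko \cite{Lewko} and of Miao and Xie \cite{MX}. Our proof also uses this theorem, and its main new content is the case $k\ge2$.

Theorem~\ref{th:prime} does not extend to all finite fields. If $q=r^2$ and $E=\F_r^2\times\F_q^{k-1}$, then no $k$-plane contains more than $|E|/r$ points of $E$, yet all $q^k$ points of $E$ have projections of size at most $(r+2)q^{k-1}$. Our other two results hold for every $q$. The first is a sharp form of \eqref{eq:BLP1}.

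\begin{theorem}\label{th:small}
Let $E\subseteq\F_q^d$ with $0<|E|\le q^k$, and let $0<\alpha<1/2$. Then
\[\#\{y\in\F_q^d:|\pi^y(E)|\le\alpha|E|\}\le\frac{q^k}{1-2\alpha}.\]
\end{theorem}

Conjecture 1.6 of \cite{LPT} predicts the bound $10q^k$ for $\alpha=1/10$ and $q^{k-1}<|E|\le q^k$. The estimate \eqref{eq:BLP1} confirms this up to the values of the constants. Theorem~\ref{th:small} proves it as stated, with $5/4$ in place of $10$.

The factor $(1-2\alpha)^{-1}=1+O(\alpha)$ has the right form for small $\alpha$. Indeed, for $q=r^2$, a Baer subplane with one point at infinity has $q+r$ points in $\F_q^2$. If $E$ consists of $q$ of them and $\alpha=(r+1)/q$, then all $q+r=(1+\alpha)q-1$ of them are exceptional.

The threshold $1/2$ cannot be raised. Let $q$ be odd and let $E=\{(u,u^2):u\in\F_q\}\times\F_q^{k-1}$. A point $(a,b)$ off the parabola is collinear with distinct points $(u,u^2)$ and $(v,v^2)$ exactly when $(u-a)(v-a)=a^2-b$. This relation pairs off all but at most three values of $u$. Hence $|\pi^y(E)|\le\frac12(q+3)q^{k-1}$ for all $q^{k+1}-q^k$ points $y\in\F_q^{k+1}\setminus E$. Every $k$-plane misses at least $q^k-2q^{k-1}$ points of $E$, so this is also the example promised for \eqref{eq:range}.

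The second result improves both the hypotheses and the conclusion of \eqref{eq:BLP2}.

\begin{theorem}\label{th:large}
For every $\eps\in(0,1)$ there are constants $C_\eps,c_\eps>0$ with the following property. Let $E\subseteq\F_q^d$ with $|E|\ge(1+\eps)q^k$, and let $M\ge1$ satisfy $M/|E|+M/q^k\le1-\eps$. Then
\begin{equation}\label{eq:large1}
|T_M(E)|\le C_\eps\min\left\{\frac{q^kM}{|E|},\ \frac{M^2}{|E|}+\frac{q^k}{p}\right\}.
\end{equation}
If in addition $M\le c_\eps\,p|E|/q$, then
\begin{equation}\label{eq:large2}
|T_M(E)|\le C_\eps\left(\frac{M^2}{|E|}+q^{k-1}\right).
\end{equation}
\end{theorem}

A $k$-plane shows that $(1+\eps)q^k$ cannot be lowered to $q^k$. By Proposition~\ref{prop:sharp}, over every finite field, \eqref{eq:large1} is sharp when $|E|\le pM/10$, and \eqref{eq:large2} is sharp when $|E|\le qM/10$.

\subsection{An application to pinned directions}

It is shown in \cite{BLP} that a set of more than $30q^k$ points contains a point from which it determines $q^k/4$ directions. Part (i) below lowers $30$ to $4/3$; it is a pinned form of the pigeonhole argument for directions (compare \cite{IMP}). Part (ii) shows that over a prime field no lower bound on $|E|$ is needed, provided that $E$ is far from a $k$-plane.

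\begin{theorem}\label{th:pinned}
Let $E\subseteq\F_q^d$ be nonempty.
\begin{enumerate}
\item[(i)] Some $y\in E$ satisfies $|\pi^y(E)|\ge q^k(1-q^k/|E|)$.
\item[(ii)] If $q=p$ is prime and $E$ has at least $D\ge1$ points outside every $k$-plane, then at least half of the points $y\in E$ satisfy $|\pi^y(E)|\ge c\min\{D,p^k\}$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:average}. For (ii), put $M=c\min\{D,p^k\}$ with $c\le1/4$. Since $|E|\ge2$, we may assume that $M\ge1$. Let $j$ be the least positive integer with $4M\le p^j$. Then $j\le k$ and $p^{j-1}\le4M$. Theorem~\ref{th:prime}, with $j$ in place of $k$ and $\eps=1/2$, gives $|T_M(E)|\le5C_{1/2}M$. This is at most $|E|/2$ if $c$ is small enough.
\end{proof}

\subsection{Main ideas}

The argument of \cite{BLP} takes a random linear projection and then applies the results of \cite{LPT}. We use a variant of this idea, in which we intersect with a random subspace $W$ and compute moments directly. Points fall in $W$ pairwise independently, and if $W$ contains two points, then it contains their line. So a subspace through an exceptional point is unusually likely to miss the rest of $E$. Measuring this correlation gives Theorem~\ref{th:small} and the first bound in \eqref{eq:large1}.

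For the remaining bounds we follow \cite{LPT} in counting the pairs in $E\times T$, where $T=T_M(E)$, according to the line they span. If $T$ is larger than claimed, an incidence bound shows that many of these lines contain many points of $T$. By Cauchy--Schwarz, a positive proportion of the pairs of points of $T$ then lie on rich lines.

The central step is Theorem~\ref{th:beck}. It says that a set of $O(p^k)$ points over $\F_p$ with this property has a positive proportion of its points in one $k$-plane. For $k=1$ this is the analog of Beck's theorem \cite{Beck}. For $k\ge2$ the difficulty is that the set may be very sparse in the plane we are looking for. We show that projecting from a well-chosen point of the set removes the sparsity: the image has about $p^{k-1}$ points, and its rich lines have about $p$ points each. The Balog--Szemer\'edi--Gowers theorem then locates a subspace. Finally, the $D$ points of $E$ outside a $k$-plane limit the number of exceptional points inside it.

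\subsection{Discussions}

The Euclidean counterparts of \eqref{eq:BLP1} and \eqref{eq:BLP2} are due to Bright and Gan \cite{BG} and to Orponen, Shmerkin, and Wang \cite{OSW}. Theorem~\ref{th:pinned}(ii) is a prime field analog of Ren's theorem \cite{Ren} on radial projections of sets that do not lie in a $k$-plane. The term $M^2/D$ corresponds to a planar estimate of Cs\"ornyei and Stull \cite{CS}. For orthogonal projections over prime fields, Gan \cite{Gan} showed that the planar Furstenberg estimate determines the exceptional exponents in all dimensions.

We do not settle the problem over every finite field. For $q=p^2$, Theorem~\ref{th:large} gives the right order of magnitude for large sets, unless $|E|/M$ is within a constant factor of $p$ or $q$. For higher powers of $p$, the range $p\le|E|/M\le q/p$ remains open, and we expect the answer there to depend on the subfields of $\F_q$. In particular, in bounded characteristic Theorem~\ref{th:large} improves the range of \eqref{eq:BLP2} but not its order of magnitude.

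\section{Notation, terminology, and basic facts about random subspaces}

We write $A\ll B$ or $B\gg A$ if $A\le CB$ for a constant $C$ that depends only on the parameters shown as subscripts. No constant depends on $q$, $d$, or $k$. We regard $\F_q^d$ as a subset of the projective space $\PG(d,q)$. The lines through a point $y$ form a copy of $\PG(d-1,q)$, and $\pi^y$ maps each line not through $y$ bijectively onto a line. The number of incidences between a set $P$ of points and a set $L$ of lines is $I(P,L)$. For a line $\ell$ we write $e(\ell)=|E\cap\ell|$ and $t(\ell)=|T\cap\ell|$, and we put $N=|E|$. Since two points span one line,
\begin{equation}\label{eq:pairs}
\sum_{\ell:\,e(\ell)\ge2}(e(\ell)-1)^2\le\sum_\ell e(\ell)(e(\ell)-1)=N(N-1),
\end{equation}
and likewise for any other set of points.

For an integer $j\ge0$, choose a linear map $\F_q^{d+1}\to\F_q^j$ uniformly at random, and let $W_j\subseteq\PG(d,q)$ be the projective subspace defined by its kernel. Linearly independent vectors have independent uniform images, so
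\begin{equation}\label{eq:flat}
\Prob(V\subseteq W_j)=q^{-j(i+1)}\qquad\text{for every $i$-plane }V.
\end{equation}
Put $W=W_k$ and $Q=q^k$. By \eqref{eq:flat}, the events $\{x\in W\}$ are pairwise independent and have probability $1/Q$. So for any set $E$, the variable $X=|E\cap W|$ has mean $\lambda=N/Q$ and satisfies
\begin{equation}\label{eq:moments}
\Ex[X(X-1)]=\lambda^2-\lambda/Q,\qquad\Var X\le\lambda.
\end{equation}
Given that $y\in W$, each line through $y$ lies in $W$ with probability $1/Q$. Therefore
\begin{equation}\label{eq:hit}
\Prob\big(W\text{ meets }E\setminus\{y\}\ \big|\ y\in W\big)\le|\pi^y(E)|/Q.
\end{equation}

\begin{lemma}\label{lem:average}
If $E\subseteq\F_q^d$ is nonempty, then the average of $|\pi^y(E)|$ over $y\in E$ is at least $Q(1-Q/N)$.
\end{lemma}

\begin{proof}
By \eqref{eq:hit}, we have $Q^{-2}\sum_{y\in E}|\pi^y(E)|\ge\Ex[X\one_{X\ge2}]=\lambda-\Prob(X=1)\ge\lambda-1$.
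\end{proof}

\section{Proof of Theorem \ref{th:small}}\label{sec:small}

In this section $1\le M<N$ and $T=T_M(E)$. We use the parameters
\[\lambda=\frac NQ,\qquad\mu=\frac MQ,\qquad\alpha=\frac MN,\qquad\tau=\frac{|T|}Q,\qquad\sigma=\frac{|T\setminus E|}Q,\]
so that $\mu=\alpha\lambda$ and $\tau\le\sigma+\lambda$. We also use the random variables
\[X=|E\cap W|,\qquad F=\max\{X-1,0\},\qquad Y=|T\cap W|,\qquad Y_0=|(T\setminus E)\cap W|.\]
Summing \eqref{eq:hit} over $T$ and over $T\setminus E$ gives
\begin{equation}\label{eq:corr}
\Ex[Y\one_{X\ge2}]\le\mu\tau,\qquad\Ex[Y_0\one_{X=0}]\ge(1-\mu)\sigma.
\end{equation}
Given $y\in W$, the expectation of $F$ is at least $\lambda-\mu$ if $y\in T\setminus E$, and equals $\lambda-1/Q$ if $y\in E$. As $\mu\ge1/Q$, we obtain
\begin{equation}\label{eq:YF}
\Ex[YF]\ge\lambda\tau-\mu\sigma-(\tau-\sigma)/Q\ge(\lambda-\mu)\tau.
\end{equation}

The next lemma has one estimate each for large, medium, and small $\lambda$. Part (a) adapts the proof of \cite[Theorem 1.1]{LPT}.

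\begin{lemma}\label{lem:second}
Suppose that $\alpha+\mu<1$.
\begin{enumerate}
\item[(a)] If $(1-\mu)^2\lambda>1$, then $\tau\le\mu/\big((1-\mu)^2\lambda-1\big)$.
\item[(b)] In all cases, $\tau\le\lambda+\big(4\lambda(1-\mu)(1-\alpha-\mu)\big)^{-1}$.
\item[(c)] If $2\lambda\le1-\alpha$, then $\tau\le(1-\alpha)^{-2}$.
\end{enumerate}
In particular, if $\alpha+\mu\le1-\eps$, then
\begin{equation}\label{eq:crude}
|T|\ll_\eps\min\{Q,\ Q^2/N\}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $G$ be the number of $y\in T\cap W$ such that $W$ meets $E\setminus\{y\}$. Then $\Ex G\le\mu\tau$ by \eqref{eq:hit}, and
\[\Var G\le\Ex[Y(Y-1)]+\Ex G\le\tau^2+\mu\tau.\]
Condition on $y\in W$, where $y\in T$. If $y\notin E$, then $y$ contributes $X$ to $GX$, which has mean $\lambda$. If $y\in E$, then it contributes $X-1+\one_{X\ge2}$, which has mean at least $(\lambda-1/Q)+1/Q$ because $N\ge2$. Thus $\Ex[GX]\ge\lambda\tau$ and $\Cov(G,X)\ge(1-\mu)\lambda\tau$. By Cauchy--Schwarz, $(1-\mu)^2\lambda^2\tau^2\le\lambda(\tau^2+\mu\tau)$, which gives (a).

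(b) Let $s=\Prob(X=0)$ and $H=\one_{X=0}+sX$. Since $\Cov(\one_{X=0},X)=-s\lambda$,
\[0\le\Var H\le s(1-s)-2s^2\lambda+s^2\lambda=s\big(1-s(1+\lambda)\big).\]
In particular $s\le(1+\lambda)^{-1}$. Put
\[\beta=(1-\mu)(1+\lambda)-1=\lambda(1-\alpha-\mu)>0,\qquad u=1-\mu-s>0.\]
Pairwise independence gives $\Cov(Y_0,X)=0$, so $\Cov(Y_0,H)\ge u\sigma$ by \eqref{eq:corr}. Since $\Var Y_0\le\sigma$, Cauchy--Schwarz yields
\[\sigma\le\frac{s(1-s(1+\lambda))}{u^2}=\frac{s(u-s\beta)}{(1-\mu)u^2}\le\frac1{4\beta(1-\mu)}.\]
Now use $\tau\le\lambda+\sigma$.

(c) Write $\Ex F=x\lambda^2$. From $2F\le F^2+F=X(X-1)$ we get $0\le x\le1/2$ and $\Var F\le(1-x)\lambda^2$. By \eqref{eq:YF} and the hypothesis of (c),
\[\Cov(Y,F)\ge\lambda\tau(1-\alpha-\lambda x)\ge\lambda\tau(1-\alpha)(1-x/2).\]
Since $\Var Y\le\tau$ and $(1-x/2)^2\ge1-x$, Cauchy--Schwarz gives (c).

For \eqref{eq:crude}, use (c) if $\lambda\le\eps/2$, use (a) if $\lambda\ge2\eps^{-2}$, and use (b) otherwise.
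\end{proof}

For $\alpha\ge1/6$ this lemma already implies Theorem~\ref{th:small}. For smaller $\alpha$ we also use that $X$ and $Y$ are integers.

\begin{proof}[Proof of Theorem \ref{th:small}]
Let $M=\alpha N$. If $M<1$, there is at most one exceptional point, so assume that $M\ge1$. We have $\lambda\le1$ and $\alpha+\mu\le2\alpha<1$, and we must show that $\tau\le(1-2\alpha)^{-1}$.

Suppose first that $\alpha\ge1/6$. If $2\lambda\le1-\alpha$, then Lemma~\ref{lem:second}(c) is enough. Otherwise, Lemma~\ref{lem:second}(b) gives
\[\tau\le g(\lambda):=\lambda+\frac1{4\lambda(1-\alpha\lambda)(1-\alpha-\alpha\lambda)}.\]
The second term is log-convex on $[(1-\alpha)/2,1]$, so $g$ is convex there, and it suffices to check the endpoints. Since $8\alpha(1-\alpha)\ge1$,
\[g(1)=1+\frac1{4(1-\alpha)(1-2\alpha)}\le\frac1{1-2\alpha}.\]
Since $\binom{j+2}2\le2^{j+1}$,
\[g\Big(\frac{1-\alpha}2\Big)\le\frac12+\frac1{2(1-\alpha)^2(1-\alpha/2)^2}\le\frac12+\frac1{2(1-\alpha)^3}=1+\frac12\sum_{j\ge1}\binom{j+2}2\alpha^j\le\frac1{1-2\alpha}.\]

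Now suppose that $\alpha<1/6$. The case $\alpha=1/6$ shows that $\tau\le3/2$. We may assume that $\tau\ge1$, so that $\theta=\tau/\lambda\ge1$. We claim that for every $W$,
\begin{equation}\label{eq:pointwise}
Y(Y-1)-2\theta YF+\theta^2X(X-1)+2Y\one_{X\ge2}\ \ge\ 2Y\one_{X=0}+2(X-1).
\end{equation}
For $X=0$ this says $(Y-1)(Y-2)\ge0$, and for $X=1$ it says $Y(Y-1)\ge0$. For $X\ge2$, the left side minus the right side is
\[(\theta F-Y)^2+Y+(\theta^2-2)F\ge(\theta F-Y)^2-(F-Y).\]
This is clearly nonnegative if $F\le Y$. If $F>Y$, then $(\theta F-Y)^2\ge(F-Y)^2\ge F-Y$. The claim follows.

By \eqref{eq:moments}, \eqref{eq:YF}, and $\tau-\sigma\le\lambda$, the first three terms of \eqref{eq:pointwise} have total expectation at most
\[2\theta\mu\sigma+(2\theta\lambda-\tau-\theta^2\lambda)/Q=2\alpha\tau\sigma+(1-\theta)\tau/Q\le2\alpha\tau\sigma.\]
Using \eqref{eq:corr} for the other terms, we find that $(1-\mu-\alpha\tau)\sigma\le1-\lambda+\mu\tau$. The coefficient of $\sigma$ is positive, so we may replace $\sigma$ by $\tau-\lambda$. With $\mu=\alpha\lambda$ this becomes
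\[\tau-1\le\alpha(\tau^2+\lambda\tau-\lambda^2)\le\tfrac54\alpha\tau^2\le2\alpha\tau,\]
where the last step uses $\tau\le3/2$. Hence $\tau\le(1-2\alpha)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{th:large}}

We need the following planar incidence bounds. Part (a) is \cite[Theorem 1]{Lewko}; see also the independent work \cite{MX}. Part (b) is \cite[Theorem 1.2]{Yu}, and we use it only when $q$ is not prime.

\begin{theorem}[\cite{Lewko,Yu}]\label{th:ST}
Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in the plane over a field of characteristic $p>0$.
\begin{enumerate}
\item[(a)] $I(P,L)\ll(mn)^{2/3}+m+n+mn/p$.
\item[(b)] If $m\le n$ and $i$ is a positive integer with $p^{2(i-1)}\le n<p^{2i}$, then
\[I(P,L)\ll(mn)^{2/3}+p^{i-1}m+n+mn/p^i.\]
\end{enumerate}
\end{theorem}

Random subspaces convert these into the bounds we need. The first bound below can also be deduced directly from Yu's theorem.

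\begin{lemma}\label{lem:incidence}
For any set $P$ of $m$ points and any set $L$ of $n$ lines in $\PG(d,q)$, and any integer $k\ge1$,
\begin{align}
I(P,L)&\ll(mn)^{2/3}+(q^k/p)\,m+n+mn/q^k,\label{eq:inc1}\\
I(P,L)&\ll(mn)^{2/3}+q^{k-1}m+(q/p)\,n+mn/q^k.\label{eq:inc2}
\end{align}
\end{lemma}

\begin{proof}
Write $I=I(P,L)$. A generic projection to an affine plane over $\overline{\F}_q$ keeps the points distinct, keeps the lines distinct, and preserves incidences. So Theorem~\ref{th:ST} applies to $P$ and $L$. We claim that
\begin{equation}\label{eq:planar}
I\ll(mn)^{2/3}+m+n+(q/p)\min\{m,n\}+mn/q.
\end{equation}
For $q=p$ this is part (a). In general, planar duality lets us assume that $1\le m\le n$; take $i$ as in part (b). If $q=p^i$, we are done. If $q>p^i$, then $p^{i-1}$ and $n/p^i$ are both at most $q/p$. If $q<p^i$, then they are both at most $n/q$. This proves \eqref{eq:planar}.

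Let $J=mn-I$ be the number of non-incident pairs. Two lines share at most one point, so $I\le n(m+1)/2$ when $n\ge2$. It follows that $I\le J+m+n$ in all cases. Hence either $I\le2(m+n)$ or $mn\le3J$. Let $(a,b)$ be $(q/p,1)$ or $(1,q/p)$. Then \eqref{eq:planar} gives, for every configuration,
\[I\ll J^{2/3}+am+bn+J/q.\]
Apply this to the points of $P$ and lines of $L$ that are contained in $W_{k-1}$, and put $R=q^{k-1}$. By \eqref{eq:flat}, a point survives with probability $R^{-1}$, a line or an incident pair with probability $R^{-2}$, and a non-incident pair with probability $R^{-3}$. Taking expectations and using Jensen's inequality,
\[\frac I{R^2}\ll\Big(\frac{mn}{R^3}\Big)^{2/3}+\frac{am}R+\frac{bn}{R^2}+\frac{mn}{qR^3}.\]
Multiplying by $R^2$ gives both estimates.
\end{proof}

We apply these bounds to the secants of $E$ through exceptional points.

\begin{lemma}\label{lem:secants}
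Let $1\le M<N$, let $T$ be a nonempty subset of $T_M(E)$, and let $L$ be the set of lines with $e(\ell)\ge2$ and $t(\ell)\ge1$. Then
\begin{equation}\label{eq:secants}
\sum_{\ell\in L}t(\ell)\le M|T|,\qquad\sum_{\ell\in L}(e(\ell)-1)t(\ell)\ge(N-M)|T|.
\end{equation}
Moreover, for an absolute constant $C_0\ge1$, the ratio $\gamma=I(E,L)/(N|T|)$ satisfies
\begin{align}
\gamma&\le C_0\left[\Big(\frac{M^2}{N|T|}\Big)^{1/3}+\frac{q^k}{p|T|}+\frac M{q^k}\right],\label{eq:gamma1}\\
\gamma&\le C_0\left[\Big(\frac{M^2}{N|T|}\Big)^{1/3}+\frac{q^{k-1}}{|T|}+\frac M{q^k}+\frac{qM}{pN}\right].\label{eq:gamma2}
\end{align}
\end{lemma}

\begin{proof}
The lines of $L$ through $y\in T$ belong to $\pi^y(E)$, so there are at most $M$ of them. The sum of $e(\ell)-1$ over these lines is $N-|\pi^y(E)|$ if $y\notin E$, and $N-1$ if $y\in E$. This proves \eqref{eq:secants}.

In particular $|L|\le M|T|$, so \eqref{eq:gamma2} follows from \eqref{eq:inc2}. We also have $|L|\le N^2$, and hence $|L|\le(N|L|)^{2/3}$. The third term of \eqref{eq:inc1} can therefore be dropped, which gives \eqref{eq:gamma1}.
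\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
We keep the notation of Section~\ref{sec:small}, and assume that $T=T_M(E)$ is nonempty. If $\mu\ge\eps/8$, then \eqref{eq:crude} gives $|T|\ll_\eps QM/N$. If $\mu<\eps/8$, then $(1-\mu)^2-1/\lambda\ge\eps/4$, and Lemma~\ref{lem:second}(a) gives the same bound. This is the first estimate in \eqref{eq:large1}.

Put $\eta=\eps/100$ and $c_\eps=\eta^2/(4C_0)$. If $M\ge c_\eps Q$, then $QM/N\ll_\eps M^2/N$ and we are done. So assume that $M<c_\eps Q$, and take $L$ and $\gamma$ from Lemma~\ref{lem:secants}. It suffices to prove that $\gamma\ge\eta^2$. Indeed, the terms not involving $|T|$ contribute at most $\eta^2/2$ to \eqref{eq:gamma1}, so we then get $|T|\ll_\eps M^2/N+q^k/p$. Under the additional hypothesis, \eqref{eq:gamma2} gives \eqref{eq:large2} in the same way.

Suppose that $\gamma<\eta^2$. Call a line \emph{rich} if $e(\ell)-1\ge\eta N/M$. The second sum in \eqref{eq:secants} is at least $(1-\eta)N|T|$. The lines that are not rich contribute at most $\eta N|T|$ to it, by the first inequality in \eqref{eq:secants}. The lines with $t(\ell)\le1/\eta$ contribute at most $I(E,L)/\eta\le\eta N|T|$. On the remaining lines $t(\ell)^2\le t(\ell)(t(\ell)-1)/(1-\eta)$, so the sum of $t(\ell)^2$ over them is at most $|T|^2/(1-\eta)$. By Cauchy--Schwarz,
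\[\sum_{\ell\text{ rich}}(e(\ell)-1)^2\ge(1-\eta)(1-3\eta)^2N^2\ge(1-7\eta)N^2.\]
Thus at most a $7\eta$ fraction of the ordered pairs of distinct points of $E$ span lines that are not rich. By averaging, some $E_0\subseteq E$ of size $\lceil(1+\eps)Q\rceil\le2Q$ contains at most $7\eta|E_0|^2$ such pairs. Each point of $E$ is on at most $M/\eta$ rich lines. Hence the average of $|\pi^y(E_0)|$ over $y\in E_0$ is at most
\[7\eta|E_0|+M/\eta\le15\eta Q<\eps Q/2.\]
This contradicts Lemma~\ref{lem:average}, since $1-Q/|E_0|\ge\eps/2$.
\end{proof}

\section{Proof of Theorem \ref{th:prime}}

In this section $q=p$. For a nonempty set $P\subseteq\PG(d,p)$, write $m=|P|$ and $m(\ell)=|P\cap\ell|$. Most of the work goes into the following theorem of Beck type.

\begin{theorem}\label{th:beck}
For every $\delta\in(0,1)$ there are $K\ge2$ and $c>0$ with the following property. If $k\ge1$, $m\le\delta^{-1}p^k$, and
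\[\sum_{\ell:\,m(\ell)\ge K}m(\ell)^2\ge\delta m^2,\]
then some subspace of dimension at most $k$ contains at least $cm$ points of $P$.
\end{theorem}

We first show that few pairs lie on lines of intermediate richness.

\begin{lemma}\label{lem:gap}
There is an absolute constant $C_1\ge1$ such that, for every integer $j\ge1$, every $u\ge C_1\max\{1,m/p^j\}$, and every $v>0$,
\[\sum_{\ell:\,u\le m(\ell)\le v}m(\ell)^2\le C_1\left(\frac{m^2}u+p^{j-1}mv\right).\]
\end{lemma}

\begin{proof}
Let $n_w$ be the number of lines with $m(\ell)\ge w$. By \eqref{eq:inc1},
\[wn_w\ll(mn_w)^{2/3}+p^{j-1}m+n_w+mn_w/p^j.\]
If $w\ge u$ and $C_1$ is large, the last two terms are absorbed by the left side. Then $w^2n_w\ll m^2/w+p^{j-1}mw$. Sum this over the values $w=u,2u,4u,\dots$ that are at most $v$.
\end{proof}

Next we treat the case in which the rich lines contain a positive proportion of their $p+1$ points. Additive combinatorics was applied to Sylvester--Gallai configurations over $\F_p$ in a similar spirit by Bhattacharyya, Dvir, Saraf, and Shpilka \cite{BDSS}.

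Write $hA$ for the $h$-fold sumset of $A$. We use two standard facts, for which see \cite{TV}. The first combines the Balog--Szemer\'edi--Gowers theorem with the Pl\"unnecke--Ruzsa inequality: if $a+b=a'+b'$ has at least $\eta|S|^3$ solutions in a finite subset $S$ of an abelian group, then some $A\subseteq S$ satisfies $|A|\gg_\eta|S|$ and $|hA|\ll_{\eta,h}|A|$ for all $h$. The second is the Cauchy--Davenport theorem, which gives $|hB|\ge\min\{p,\,h(|B|-1)+1\}$ for nonempty $B\subseteq\F_p$.

\begin{lemma}\label{lem:dense}
Let $\delta>0$, and let $p$ be sufficiently large in terms of $\delta$. If
\[\sum_{\ell:\,m(\ell)\ge\delta p}m(\ell)^2\ge\delta m^2,\]
then there is a projective subspace $V$ with $|V|\ll_\delta m$ and $|V\cap P|\gg_\delta m$.
\end{lemma}

\begin{proof}
Let $S\subseteq\F_p^{d+1}$ be the set of nonzero vectors representing points of $P$, so that $|S|=(p-1)m$. We may assume that $\delta p\ge6$. Then $P$ has at least $\delta^2pm^2/2$ ordered triples of distinct collinear points, and each gives $p-1$ solutions of $a+b=c$ in $S$. So this equation has at least $\delta^2|S|^2/2$ solutions. By Cauchy--Schwarz, $a+b=a'+b'$ has at least $\delta^4|S|^3/4$ solutions. Take $A\subseteq S$ as above, and write $|A|=\beta|S|$, where $\beta\gg_\delta1$.

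Let $P_0$ be the set of points of $P$ with at least $\beta(p-1)/2$ representatives in $A$. Then $|P_0|\ge\beta m/2$. Let $Z$ be the union of the one-dimensional linear subspaces corresponding to $P_0$, so that $|Z|\ge|A|/2$. We may assume that $\beta(p-1)\ge4$. Cauchy--Davenport, applied in each of these subspaces, shows that $Z\subseteq hA$ for $h=\lceil4/\beta\rceil$. Therefore
\[|4Z|\le|(4h)A|\ll_\delta|A|\le2|Z|.\]
In particular $|4Z|<p|Z|$, as $p$ is large.

The set $Z$ and its sumsets are closed under scalar multiplication. Suppose that $v\in3Z\setminus2Z$. The translates $tv+Z$, for $t\in\F_p$, all lie in $4Z$. They are pairwise disjoint, because no nonzero multiple of $v$ lies in $Z-Z=2Z$. This contradicts $|4Z|<p|Z|$. Hence $3Z=2Z$, so $4Z=2Z$, and $2Z$ is a linear subspace. The corresponding projective subspace $V$ contains $P_0$, and $|V|\le|2Z|/(p-1)\ll_\delta m$.
\end{proof}

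We now reduce Theorem~\ref{th:beck} to this dense case by a single radial projection.

\begin{proof}[Proof of Theorem \ref{th:beck}]
Let $K=B^2$, where $B\ge\delta^{-1}$ is sufficiently large in terms of $\delta$. The positive constants $c_1,\dots,c_4$ and the implied constants below depend only on $\delta$, and not on $B$. Some line has at least $K$ points of $P$, so $m\ge B^2$ and $p\ge B^2-1$. Replace $k$ by the least integer for which $m\le Bp^k$. This does not increase $k$, and we have
\[k\ge1,\qquad r:=m/p^{k-1}>B.\]

\emph{Step 1: many pairs lie on lines with about $r$ points.}
Put $c_1=\delta/(8C_1)$. By Lemma~\ref{lem:gap} with $j=k$, the lines with $K\le m(\ell)\le c_1r$ contribute at most $C_1(K^{-1}+c_1)m^2\le\delta m^2/4$ to the sum in the hypothesis. If $k=1$, it follows that some line has more than $c_1m$ points of $P$, and we are done.

Assume from now on that $k\ge2$. By Lemma~\ref{lem:gap} with $j=k-1$, the lines with $C_1r\le m(\ell)\le p+1$ contribute at most $3C_1m^2/r\le\delta m^2/4$. So the family
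\[\cL=\{\ell:m(\ell)\ge K\text{ and }c_1r\le m(\ell)\le C_1r\}\]
satisfies $\sum_{\ell\in\cL}m(\ell)^2\ge\delta m^2/2$.

\emph{Step 2: choosing the center.}
For $y\in P$, let $P_y$ be the set of points of $P\setminus\{y\}$ joined to $y$ by a line of $\cL$. Then $\sum_y|P_y|\ge\delta m^2/4$, and so
\[\sum_{y\in P}\sum_{x\in P_y}|P_x|=\sum_{x\in P}|P_x|^2\ge2c_2m^3,\qquad c_2=\delta^2/32.\]
Fix $y$ for which the inner sum is at least $2c_2m^2$, and write $s(\ell)=|P_y\cap\ell|$. That inner sum equals $\sum_{\ell\in\cL}s(\ell)(m(\ell)-1)$. By Cauchy--Schwarz and \eqref{eq:pairs},
\[\sum_{\ell\in\cL}s(\ell)^2\ge4c_2^2m^2.\]
The lines with $s(\ell)<c_2m(\ell)$ contribute at most $2c_2^2m^2$ to this sum. The lines through $y$ contribute at most $C_1r|P_y|\le C_1m^2/p\le c_2^2m^2$. Let $\cL'$ consist of the other lines of $\cL$. Each of them avoids $y$ and has at least $c_2K\ge2$ points of $P_y$. Together they contain at least $c_2^2m^2/2$ ordered pairs of distinct points of $P_y$.

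\emph{Step 3: projecting.}
Let $P'=\pi^y(P_y)\subseteq\PG(d-1,p)$, and put $m'=|P'|$ and $m'(\ell)=|P'\cap\ell|$. Every fiber of $P_y\to P'$ has between $c_1r/2$ and $C_1r$ points. Hence $m'\le2p^{k-1}/c_1$.

Each line of $\cL'$ maps injectively to a line with at least $c_2K$ points of $P'$. So the number of ordered pairs of distinct points of $P'$ on such lines is at least
\[\frac{c_2^2m^2}{2(C_1r)^2}\gg_\delta p^{2(k-1)}.\]
It follows that $p^{k-1}\ll_\delta m'\ll_\delta p^{k-1}$, and that for some $c_3>0$,
\[\sum_{\ell:\,m'(\ell)\ge c_2K}m'(\ell)^2\ge c_3(m')^2.\]
Apply Lemma~\ref{lem:gap} to $P'$ with $j=k-1$, $u=c_2K$, and $v=c_4p$. This is allowed because $m'/p^{k-1}\ll_\delta1$ and $K$ is large. The lines with $c_2K\le m'(\ell)\le c_4p$ contribute at most
\[C_1\left(\frac{(m')^2}{c_2K}+c_4p^{k-1}m'\right)\le\frac{c_3}2(m')^2,\]
provided that $c_4$ is small enough. Thus $P'$ satisfies the hypothesis of Lemma~\ref{lem:dense}, with $\min\{c_3/2,c_4\}$ in place of $\delta$.

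We obtain a subspace $V'$ with $|V'|\ll_\delta p^{k-1}$ and $|V'\cap P'|\gg_\delta p^{k-1}$. Since $p\ge B^2-1$ is large, $|V'|<p^k$, and so $\dim V'\le k-1$. The lines through $y$ corresponding to the points of $V'$ fill a subspace of dimension at most $k$. It contains at least $|V'\cap P'|\,c_1r/2\gg_\delta m$ points of $P$.
\end{proof}

We apply Theorem~\ref{th:beck} to the exceptional set.

\begin{proof}[Proof of Theorem \ref{th:prime}]
Let $T=T_M(E)$, which we may assume is nonempty, and let $Q=p^k$. Since $N\ge D$, estimate \eqref{eq:crude} gives
\[|T|\le C_2\min\{Q,\ Q^2/D\}\]
for some $C_2=C_2(\eps)$. Take $K$ and $c$ from Theorem~\ref{th:beck} with $\delta=\min\{\eps^2/4,\,1/C_2\}$. If $M\ge\eps Q/(4KC_0)$, then $Q^2/D\ll_\eps M^2/D$ and we are done. So assume that
\begin{equation}\label{eq:Msmall}
C_0M/Q<\eps/(4K).
\end{equation}

We first show that every affine $k$-plane $V$ satisfies
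\begin{equation}\label{eq:inplane}
|T\cap V|\ll_\eps M^2/D+p^{k-1}.
\end{equation}
Assume that $T\cap V$ is nonempty, and choose $E'\subseteq E\setminus V$ with $|E'|=D$. Apply Lemma~\ref{lem:secants} to $E'$ and $T\cap V\subseteq T_M(E')$. A line that meets $E'$ has at most one point in $V$, so \eqref{eq:secants} shows that $\gamma\ge1-M/D\ge\eps$ for this pair of sets. Now \eqref{eq:gamma1} and \eqref{eq:Msmall} give \eqref{eq:inplane}.

Next, apply Lemma~\ref{lem:secants} to $E$ and $T$. If $\gamma\ge\eps/(2K)$, then \eqref{eq:gamma1} and \eqref{eq:Msmall} give $|T|\ll_\eps M^2/N+p^{k-1}$, which is enough. Otherwise, the lines with $t(\ell)<K$ contribute at most $K\,I(E,L)\le\eps N|T|/2$ to the second sum in \eqref{eq:secants}. Since $N-M\ge\eps N$,
\[\sum_{\ell\in L:\,t(\ell)\ge K}(e(\ell)-1)t(\ell)\ge\frac\eps2N|T|.\]
By Cauchy--Schwarz and \eqref{eq:pairs},
\[\sum_{\ell:\,t(\ell)\ge K}t(\ell)^2\ge\frac{\eps^2}4|T|^2\ge\delta|T|^2.\]
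As $|T|\le\delta^{-1}p^k$, Theorem~\ref{th:beck} provides an affine $k$-plane that contains at least $c|T|$ points of $T$. The theorem now follows from \eqref{eq:inplane}.
\end{proof}

\section{Sharpness of Theorems \ref{th:prime} and \ref{th:large}}

The examples are cylinders over projective images of the usual Szemer\'edi--Trotter grids. Deleting points of $E$ can only enlarge $T_M(E)$, so they also give examples of size exactly $N$ for Theorem~\ref{th:large}.

\begin{proposition}\label{prop:sharp}
Let $1\le k\le d-1$, let $M\le q^k$, and let $N\ge M$ be an integer.
\begin{enumerate}
\item[(i)] If $M\ge4q^k/p$ and $N\le pM/10$, then some $E\subseteq\F_q^d$ with $|E|\ge2N$ satisfies
\[|T_M(E)|\ge\max\{M^2/(36N),\ q^k/p\}.\]
When $q=p$, this set has at least $N$ points outside every $k$-plane.
\item[(ii)] If $M\ge q^{k-1}$ and $qM/p\le N\le qM/10$, then some $E\subseteq\F_q^d$ with $|E|\ge N$ satisfies
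\[|T_M(E)|\ge\max\{M^2/(20N),\ q^{k-1}\}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $\F_q^{k+1}\subseteq\F_q^d$. For $A\subseteq\F_q\setminus\{0\}$ and $B,Z\subseteq\F_q$, let
\[E=\{(1/u,\,v/u):u\in A,\ v\in B\}\times\F_q^{k-1},\qquad T=\{0\}\times Z\times\F_q^{k-1}.\]
The line from $(0,z)$ to $(1/u,v/u)$ has slope $v-zu$. So a point $y\in T$ with second coordinate $z$ has $|\pi^y(E)|=q^{k-1}|B-zA|$, where $zA=\{zu:u\in A\}$. Write $\F_q=\F_p\oplus U$ as a vector space over $\F_p$, and put $h=|U|=q/p$ and $\rho=q^k/p$. Let $[s,t]$ denote the image in $\F_p$ of the integers between $s$ and $t$.

(i) Let $b=\lfloor M/(2\rho)\rfloor$ and $a=\lceil2N/(b\rho)\rceil$. Then $2\le b\le p/2$, $M/4\le b\rho\le M/2$, and $2\le a\le9N/M<p$. Take
\[A=[1,a],\qquad B=[1,b]+U,\qquad Z=[0,b/a]+U.\]
For $z\in Z$ we have $B-zA\subseteq[1-b,b]+U$, so $T\subseteq T_M(E)$. Also $|E|=ab\rho\ge2N$ and $|T|\ge\rho\max\{1,b/a\}$, which gives the stated bound.

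Suppose that $q=p$. A $k$-plane meets $\F_p^{k+1}$ in a subset of some hyperplane $H$ of $\F_p^{k+1}$. If $H=\ell\times\F_p^{k-1}$ for a line $\ell$, then $H$ contains at most $\max\{a,b\}p^{k-1}$ points of $E$. Otherwise it contains exactly $|E|/p$. In both cases it misses at least $|E|/2\ge N$ points.

(ii) If $M<2\rho$, then $M^2/N\le M/h<2q^{k-1}$. It is enough to take $A=\F_q\setminus\{0\}$, $Z=\{0\}$, and any $B$ of size $\lfloor M/q^{k-1}\rfloor$.

If $M\ge2\rho$, let $b=\lfloor M/(2\rho)\rfloor$ and $a=\lceil N/(hb\rho)\rceil$, so that $b\rho\ge M/4$ and $a\le5N/(hM)<p$. Take
\[A=[1,a]+U,\qquad B=[1,b]+U,\qquad Z=[0,b/a].\]
Again $B-zA\subseteq[1-b,b]+U$ for $z\in Z$, so $T\subseteq T_M(E)$. Finally, $|E|=ahb\rho\ge N$ and $|T|\ge q^{k-1}\max\{1,b/a\}$, where $q^{k-1}b/a=b\rho/(ah)\ge M^2/(20N)$.
\end{proof}

\end{document}
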